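\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Res}{Res}

\newtheorem*{Thm}{Theorem}
\newtheorem{Prop}{Proposition}
\newtheorem{Lem}{Lemma}
\theoremstyle{remark}
\newtheorem{Rem}{Remark}

\title{Reflected Brownian motions in wedges, Bessel processes and the critical dimension for intertwining}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dub\'edat and Kager found that a reflected Brownian motion in a wedge with Varadhan--Williams parameter $-1$ is intertwined with the 3-dimensional Bessel process. We treat all wedges and all reflection angles for which the process exists. Each of these processes is intertwined with a Bessel process, and we determine the possible dimensions, which form a half-line $[d^*,\infty)$. For instance, $d^*=2m+3$ when the parameter is $-(2m+1)$.
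\end{abstract}

\section{Introduction and notations}

Dub\'edat showed in \cite{Du} that, in a symmetric wedge, one particular reflected Brownian motion (RBM) is intertwined with the 3-dimensional Bessel process. The kernel is the uniform law on cross-sections, and this extends a hitting property of the equilateral triangle used in \cite{LSW}. Kager \cite{Kag} removed the symmetry assumption. Both proofs use lattice walks, and both require the Varadhan--Williams parameter to be $-1$. There is also the classical case of normal reflection, where the modulus is a 2-dimensional Bessel process.

We ask what happens for the other reflection angles. Since a Bessel process is intertwined with those of higher dimension \cite{CPY}, there are two questions: whether some dimension works, and which one is the smallest.

Let $C=\{re^{i\theta}:r\ge0,\ 0\le\theta\le\xi\}$, with $0<\xi<2\pi$. Let $a,b\in(-\frac\pi2,\frac\pi2)$ be the reflection angles on the sides $\theta=0$ and $\theta=\xi$. They are measured from the inward normal and counted positively \emph{away} from the apex. Set
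$$\nu=(a+b)/\xi,$$
so that the Varadhan--Williams parameter is $-\nu$. By \cite{VW}, an RBM $Z$ spending no time at the apex exists if and only if $\nu>-2$, which we assume throughout. It is unique in law, hence scale invariant. It is strong Markov, and its semigroup $(P_t)$ preserves bounded continuous functions.

Let $(Q_t^d)$ be the Bessel semigroup of dimension $d>0$, with instantaneous reflection at $0$ if $d<2$. Call $d$ \emph{admissible} if there is a Markov kernel $\Lambda$ from $\R_+$ to $C$ such that
$$\Lambda P_t=Q_t^d\Lambda\qquad\text{for all }t\ge0.$$

\begin{Thm}
The admissible dimensions form a half-line $[d^*,\infty)$, with $d^*<\infty$. For each of them, one can take for $\Lambda(x,\cdot)$ the law of $xW$, where $W$ is a random point of $C$. Label the sides so that $a\ge b$.
\begin{enumerate}
\item[(i)] If $a\le0$, then $d^*=2$.
\item[(ii)] If $\nu$ is a positive odd integer, then $d^*=\nu+2$.
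\item[(iii)] If $0<a\le\xi$ and $\nu\ne1$, or if $b\le0$, $a\le2\xi$ and $\nu>1$, then $d^*=4$.
\item[(iv)] In all other cases,
$$d^*=\inf\{d>5:\ H_d\ge0\text{ a.e. on }C\cap\{|z|>1\}\},$$
where $H_d$ is the explicit finite sum \eqref{H}. Here $d^*=5$ if and only if $1<\nu<3$, or $\nu<1$ and $\min(\xi,a-\xi)\le b+\frac\pi2$.
\end{enumerate}
If $\nu\ge1$, then $d^*\ge\nu+2$, and every odd integer $d\ge\nu+2$ is admissible. If $\nu<1$, then $d^*\le5+\tan^2a$.
\end{Thm}

The intertwining of \cite{Du,Kag} is the existence part of (ii) for $\nu=1$. The theorem shows that dimension 3 is admissible exactly when $\nu=1$ or $a,b\le0$. It also shows that dimension 4 is admissible for all reflection angles when $\xi\ge\pi/2$.

In case (iv), above 5, we obtain $d^*$ as the positivity threshold of a finite sum rather than in closed form; it need not be an integer (Remark \ref{nonint}). Our statements concern semigroups. In general $W$ is not carried by a curve, and we do not claim that the Bessel process is a function of $Z$ as in \cite{RP}.

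The link between intertwinings and nonnegative solutions of hyperbolic equations is developed in \cite{BPS}. In our setting a signed candidate for the kernel is obtained by the Sommerfeld--Malyuzhinets method from diffraction theory \cite{Mal}, and the problem is to decide its sign. Related formulas are known for the stationary law of an RBM with drift: see \cite{FR} for an integral expression, and \cite{Fo,DM} for finite chains of reflected exponentials like those below.

We first represent the law of $Z$ started from the apex as a superposition of plane waves. We then show that the candidate kernel is nonnegative as soon as it is nonnegative outside the unit disc, where only finitely many waves contribute. Next, a recursion from $\nu$ to $\nu-2$ gives the odd dimensions. The last section treats the small dimensions and completes the proof.

\section{Plane waves}

Let $\N=\{0,1,\dots\}$, $\Omega=2\xi\N+\pi\N$ and $\varpi=2\xi+\pi$. We use the double sine function $S(x)=\Gamma_2(x)/\Gamma_2(\varpi-x)$, where $\Gamma_2$ is Barnes' double gamma function with periods $2\xi$ and $\pi$. Up to an affine change of variable, $S$ is the hyperbolic gamma function of \cite{Ru}. We recall its standard properties.

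The function $S$ is meromorphic, real on $\R$ and positive on $(0,\varpi)$. Its poles are $-\Omega$ and its zeros are $\varpi+\Omega$, with multiplicity. It satisfies $S(x)S(\varpi-x)=1$ and
\begin{gather}
S(x+2\xi)=2\sin x\;S(x),\qquad S(x+\pi)=2\sin\frac{\pi x}{2\xi}\;S(x),\label{shift}\\
(\log S)'''(x)=-2\sum_{\omega\in\Omega}\big[(x+\omega)^{-3}+(\varpi-x+\omega)^{-3}\big].\label{third}
\end{gather}
As $\Im z\to+\infty$, one has $S(u+z)S(u-z)\sim e^{iz(\varpi/2-u)/\xi}$, uniformly for bounded real $u$ and bounded $\Re z$. By \eqref{shift}, $S(x)/\Gamma(x/2\xi)$ is positive on $(-\pi,\varpi)$. We will read the signs of $S$ from this fact.

Let $m$ be the least element of $\N$ with $\nu\le2m+1$. We speak of the \emph{odd case} when $\nu=2m+1$. Outside the odd case, set
\begin{equation}\label{Phi}
\Phi(\phi)=2(-1)^m\sin\frac{\pi\phi}\xi\;S(\phi-a)\,S(\phi+\xi-b)\,S(\xi-b-\phi)\,S(2\xi-a-\phi).
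\end{equation}
This function is real on $\R$ and has only real zeros and poles. Uniformly in vertical strips,
\begin{equation}\label{asy}
\Phi(\phi)\sim(-1)^me^{i(\nu\phi-a)},\qquad\Im\phi\to+\infty.
\end{equation}
Note that $|\nu|<\pi/\xi$, and that $\cos(\nu\theta-a)>0$ on $[0,\xi]$. The poles of $\Phi$ lie in the two sets
$$\A=\{a,\ b-\xi\}-\Omega,\qquad\B=\{\xi-b,\ 2\xi-a\}+\Omega.$$
Since $a,b<\pi/2$ and the odd case is excluded, these sets meet only when $a$ or $b$ is a positive multiple of $\xi$. A common point is then a multiple of $\xi$, at which exactly two factors of \eqref{Phi} have simple poles. So it is a simple pole of $\Phi$.

Let $\chi$ equal $1$ on $\A\setminus\B$, $0$ on $\B\setminus\A$ and $\frac12$ on $\A\cap\B$. For an entire function $G$ and a real $c$ which is not a pole, put
\begin{equation}\label{T}
T(G)=\frac1{2\pi}\int_\R(\Phi G)(c+is)\,ds+\sum_{p>c}\chi(p)\Res_p\Phi G-\sum_{p<c}(1-\chi(p))\Res_p\Phi G.
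\end{equation}
The sums are finite. By the residue theorem, $T(G)$ does not change when $c$ moves in a strip where $\Phi G$ decays exponentially.

A pole is \emph{active} at $\theta\in(0,\xi)$ if it has a nonzero weight in \eqref{T} for $c=\theta$. Such a pole has order at most two and satisfies $|p-\theta|\le\max(a,b)<\pi/2$. A simple active pole contributes $c_pG(p)$, and we call $c_p$ its \emph{coefficient}. It does not depend on $\theta$.

In the odd case, we use instead the $2m+1$ nodes
$$a-2j\xi\quad(0\le j\le m),\qquad 2j\xi-a\quad(1\le j\le m),$$
which lie in $(\xi-\frac\pi2,\frac\pi2)$. We set $\Phi(\phi)=\prod_p(2\sin(\phi-p))^{-1}$, the product running over the nodes with multiplicity. Then $T(G)$ is defined as the sum of the residues of $\Phi G$ at the nodes.

In both cases, $T$ is invariant under the exchange of sides $(\phi,a,b)\mapsto(\xi-\phi,b,a)$. So every statement about one side has a mirror image.

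\begin{Lem}\label{sym}
(a) If $G$ is even, then $T(\sin(\phi-a)G)=0$, provided the integrand decays exponentially in a strip around $c=0$.

(b) Exclude the odd case. If $a>0$ and $\xi+a-b\notin-2\xi\N$, then $a$ is a simple active pole, and $c_a$ has the sign of $\Gamma\big(\frac{\xi+a-b}{2\xi}\big)$.
\end{Lem}

\begin{proof}
(a) In the odd case, $\sin(\phi-a)\Phi$ is even, and the residues cancel in pairs. Otherwise, by \eqref{shift},
\begin{equation}\label{N}
\sin(\phi-a)\Phi(\phi)=(-1)^m\sin\frac{\pi\phi}\xi\prod_{q=2\xi-a,\ \xi-b}S(q+\phi)S(q-\phi),
\end{equation}
which is odd. Its poles satisfy $\chi(-p)=1-\chi(p)$. Indeed $\A=(-\B)\cup(a-\pi\N)$, and a point of $\B\cap(a-\pi\N)$ is a simple pole of $\Phi$, hence not a pole of \eqref{N}. Thus the substitution $\phi\mapsto-\phi$ turns \eqref{T} at $c$ into minus \eqref{T} at $-c$.

(b) The residue of $S$ at $0$ is positive, and $(-1)^mS(\xi-a-b)>0$. The product $\sin(\pi\phi/\xi)S(2\xi-a-\phi)$ has a positive limit at $a$, because $\sin(\pi x)\Gamma(1-x)=\pi/\Gamma(x)$. The remaining factor is $S(\xi+a-b)$.
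\end{proof}

From now on, write $\ell=r\cos(\phi-\theta)$ and $D=r\partial_r$. At $\theta=0$,
$$(\cos a\;\partial_\theta-\sin a\;D)f(\ell)=r\sin(\phi-a)f'(r\cos\phi).$$
By Lemma \ref{sym}(a) and its mirror image, superpositions $g=T(f(\ell))$ therefore satisfy
\begin{equation}\label{bc}
\partial_\theta g=\tan a\;Dg\quad(\theta=0),\qquad\partial_\theta g=-\tan b\;Dg\quad(\theta=\xi).
\end{equation}
These conditions are adjoint to those of $Z$, which have the opposite signs.

\begin{Prop}\label{dens}
Started from the apex, $Z_1$ has density $\rho(re^{i\theta})=c\,T(\ell e^{-\ell^2/2})$, for a constant $c>0$.
\end{Prop}

\begin{proof}
Let $g=T(e^{-\ell})$, computed with a line of integration close to $\Re\phi=\theta$. Then $g$ is smooth on $C\setminus\{0\}$, satisfies $\Delta g=g$ and \eqref{bc}, and decays exponentially at infinity together with its gradient. By \eqref{asy}, as $r\to0$, the quantity $|g|+r|\nabla g|$ is $O(1)$ if $\nu>0$, and $O(r^\nu|\log r|)$ if $\nu\le0$.

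Moreover $g$ takes positive values. Say $a\ge b$. If $a>0$ and $\theta$ is small, the term of the pole $a$ is positive and dominates as $r\to\infty$. If $a\le0$, then $g\to+\infty$ as $r\to0$, by \eqref{asy}.

Let $f$ be smooth with compact support in the interior of $C$, and let $u=\int_0^\infty e^{-t/2}P_tf\,dt$. This function is bounded and continuous. Away from the apex, $Z$ is locally an RBM in a half-plane. So $u$ is smooth on $C\setminus\{0\}$ and solves $u-\Delta u=2f$ with the boundary conditions of $Z$. Put $v=u-u(0)$. Schauder estimates show that $\nabla u$ is bounded at infinity, and that $|v|+r|\nabla v|\to0$ at the apex. We claim that if $\nu\le0$, then for some $\kappa>0$,
\begin{equation}\label{apex}
|v|+r|\nabla v|=O(r^{\kappa-\nu}).
\end{equation}

Use the coordinate $\zeta=\sigma+i\theta$ with $\sigma=\log r$, and set $w=e^{\nu\zeta-ia}(u_\sigma-iu_\theta)$. The boundary conditions say that $w$ is real on both sides. Near the apex $w=O(r^\nu)$, while $\partial_{\bar\zeta}w$ and $\Delta_\zeta w$ are $O(r^{2+\nu})$. Choose $|\nu|<\kappa'<\pi/\xi$ and $0<\kappa<\min(\kappa',2+\nu)$. Compare $\pm\Im w$ with
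$$(Mr^\kappa+\eta r^{-\kappa'})\cos\big(\kappa'(\theta-\xi/2)\big),$$
for large $M$, and let $\eta\downarrow0$. This gives $\Im w=O(r^\kappa)$. Gradient estimates give the same bound for $\nabla_\zeta\Im w$, and then for $\nabla_\zeta w$. So $w=w_0+O(r^\kappa)$ with $w_0$ real, and
$$u_\sigma=w_0r^{-\nu}\cos(\nu\theta-a)+O(r^{\kappa-\nu}).$$

If $\nu=0$, then $w_0=0$ because $u$ is bounded. If $\nu<0$ and $w_0\ne0$, then on the arc $r=\eps$ the function $v$ has constant sign and is of exact order $\eps^{-\nu}$. Let $\tau_\eps$ be the hitting time of this arc. The function $\P_z(|Z_1|>1)$ is positive and lower semicontinuous, hence bounded below on $|z|\le1$. So $\E_0\tau_1<\infty$. By Dynkin's formula and scaling, $\E_0v(Z_{\tau_\eps})=O(\eps^2)$, which contradicts $-\nu<2$. Hence $w_0=0$, and \eqref{apex} follows.

Now apply Green's formula on $C\cap\{r>\eps\}$. By the two sets of boundary conditions, the terms on the sides are exact derivatives, and
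$$\int_{r>\eps}g(v-\Delta v)=\int_0^\xi(gDv-vDg)(\eps e^{i\theta})\,d\theta+\tan a\;(gv)(\eps)+\tan b\;(gv)(\eps e^{i\xi}).$$
The right side tends to $0$, so $2\int gf=u(0)\int g$. Since $g$ takes positive values, it is a positive multiple of the density of $\int_0^\infty e^{-t/2}P_t(0,\cdot)\,dt$. By scaling, $g(\mu z)$ is the same multiple of the density of $\int_0^\infty e^{-\mu^2t/2}P_t(0,\cdot)\,dt$.

Finally, take the line of integration $\Re\phi=\theta$, on which $\ell>0$. We invert the Laplace transform using
$$e^{-\mu\ell}=\int_0^\infty e^{-\mu^2t/2}\,\frac{\ell e^{-\ell^2/2t}}{\sqrt{2\pi t^3}}\,dt.\qedhere$$
\end{proof}

\section{Intertwining relations}

We first reduce the intertwining relation to a property of $\rho$. Recall that products and pointwise limits of completely monotone functions are completely monotone.

\begin{Lem}\label{cm}
A dimension $d$ is admissible if and only if $r^{2-d}\rho(re^{i\theta})$ is a completely monotone function of $r^2$ for every $\theta\in(0,\xi)$. In that case $\Lambda(x,\cdot)$ can be taken to be the law of $xW$, for a random point $W$.
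\end{Lem}

\begin{proof}
Let $\Lambda$ be an intertwining kernel, let $\mu=\Lambda(0,\cdot)$, and let $f\ge0$ be bounded and continuous. Then
$$\lambda^{-d/2}\mu P_{1/\lambda}f=c_d\int_0^\infty e^{-\lambda x^2/2}\Lambda f(x)\,x^{d-1}dx$$
is completely monotone in $\lambda$. Replace $f$ by $f(\eps\,\cdot)$ and $\lambda$ by $\eps^2\lambda$, and let $\eps\to0$. By scaling, $\lambda^{-d/2}P_{1/\lambda}f(0)$ is completely monotone. Letting $f$ concentrate at $e^{i\theta}$, we get the same for $\lambda^{1-d/2}\rho(\sqrt\lambda e^{i\theta})$.

Conversely, suppose that $r^{2-d}\rho(re^{i\theta})=\int e^{-r^2y/2}\mu_\theta(dy)$ with $\mu_\theta\ge0$. By Laplace inversion, $\mu_\theta$ is measurable in $\theta$. Since $\rho$ is integrable, $\mu_\theta\{0\}=0$ for a.e. $\theta$. Let $W=y^{-1/2}e^{i\theta}$, where $(y,\theta)$ has law proportional to $y^{-d/2}\mu_\theta(dy)\,d\theta$. If $R$ is an independent Bessel process of dimension $d$ started from $0$, then $R_1W$ has density $\rho$.

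By scaling, the associated kernel satisfies $Q^d_s\Lambda f(0)=P_sf(0)$ for all $s$. Hence
$$Q^d_s(\Lambda P_tf)(0)=P_{s+t}f(0)=Q^d_s(Q^d_t\Lambda f)(0).$$
By uniqueness of Laplace transforms in $1/s$, the continuous functions $\Lambda P_tf$ and $Q^d_t\Lambda f$ coincide.
\end{proof}

It follows that the admissible set is empty or a half-line, closed in $(0,\infty)$. It is enough to check the condition of the lemma for a dense set of $\theta$.

In the rest of this section we exclude the odd case. Let $d>3$ and $n=(d-5)/2$. For $\theta$ not a pole, define
\begin{equation}\label{H}
H_d(re^{i\theta})=\sum_{p>\theta}\chi(p)\Res_p\big[\Phi\,\ell(1-\ell^2)_+^n\big]-\sum_{p<\theta}(1-\chi(p))\Res_p\big[\Phi\,\ell(1-\ell^2)_+^n\big].
\end{equation}
A term is zero when $\ell_p=r\cos(p-\theta)$ exceeds $1$. A simple active pole contributes $c_p\ell_p(1-\ell_p^2)_+^n$.

Let $K_d=T(\ell(1-\ell^2)_+^n)$, computed with $c=\theta$. Thus $K_d=H_d+J_d$, where $J_d=0$ for $r>1$, and for $r=1/\cosh s<1$,
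\begin{equation}\label{J}
J_d(re^{i\theta})=\frac1\pi\int_0^s\Re\Phi(\theta+i\sigma)\;r\cosh\sigma\;(1-r^2\cosh^2\sigma)^n\,d\sigma.
\end{equation}
With $u=\cos(\phi-\theta)$, Proposition \ref{dens} and the gamma integral give, for some $c'>0$,
\begin{equation}\label{lap}
\begin{gathered}
r^{2-d}\rho(re^{i\theta})=c'\int_0^\infty e^{-r^2y/2}k_d(y)\,dy,\\
k_d(y)=T\big(u(y-u^2)_+^n\big)=y^{n+1/2}K_d(y^{-1/2}e^{i\theta}).
\end{gathered}
\end{equation}
If $d\le5$ and there is a double active pole, its term in $k_d$ has to be read as a derivative in the sense of distributions. Otherwise $k_d$ is locally integrable. Then $d$ is admissible if and only if $K_d\ge0$ a.e., and in that case $K_d$ is proportional to the density of $W$.

The next result removes the integral $J_d$ from this criterion.

\begin{Prop}\label{crit}
Let $a\ge b$ and $a>0$, and exclude the odd case. Let $d>4$; if some active pole is double, let $d>5$. Then $d$ is admissible if and only if $H_d\ge0$ a.e. on $C\cap\{r>1\}$.
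\end{Prop}

\begin{proof}
Necessity is clear, so assume that $H_d\ge0$ a.e. for $r>1$. For $d'>d$, the function $k_{d'}$ is a positive multiple of a Riemann--Liouville integral of $k_d$. Hence $H_{d'}\ge0$ for $r>1$. Also $H_{d'}(e^{i\theta})>0$ for small $\theta$, since the term of the pole $a$ prevents $k_d$ from vanishing identically on $(0,1)$. The admissible set is closed, so we may replace $d$ by $d'$. We thus assume that $H_d(e^{i\theta})>0$ for small $\theta$.

Drop the index $d$. We must prove that $K\ge0$ on $U=\{0<r<1,\ 0\le\theta\le\xi\}$.

\smallskip\noindent\emph{The equation.} On $U$, the integral defining $K$ runs from $\theta-is$ to $\theta+is$. Keeping these endpoints, deform the path so that it crosses $\R$ at a point $c$ near $\theta$ and away from the poles, and adjust the sums as in \eqref{T}. Parametrize the two end segments linearly. This shows that $K$ is smooth on $U$, sides included, and that $K$ and its derivatives are analytic in $n$ for $\Re n>-1$.

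The function $F=\ell(1-\ell^2)^n$ satisfies $\Delta F=(D+2)(D+4-d)F$, as one sees on its power series. For large $n$ we may differentiate under the integral without endpoint terms, and the proof of Lemma \ref{sym}(a) applies to the truncated path. So $K$ satisfies \eqref{bc} and the same equation as $F$, which reads
\begin{equation}\label{pde}
D\big[(1-r^2)DK+(d-4)r^2K\big]+\partial_\theta^2K=0.
\end{equation}
By analytic continuation, \eqref{bc} and \eqref{pde} hold for all $n>-1$. The equation is elliptic on $U$.

\smallskip\noindent\emph{The two ends.} Let $K^-=\max(-K,0)$. We claim that
\begin{equation}\label{ends}
K^-(r)+K^-(re^{i\xi})+\int_0^\xi K^-(re^{i\theta})\,d\theta\longrightarrow0\qquad\text{as }r\downarrow0\text{ and as }r\uparrow1.
\end{equation}

Let $r\downarrow0$. The residues and any fixed bounded part of the deformed path contribute $O(r)$, uniformly in $\theta$. If $\nu\le0$, the integrand in \eqref{J} is positive for large $\sigma$ by \eqref{asy}, so $K^-=O(r)$. If $\nu>0$, the rest of the integral is at most a constant times $\int_0^1\min(1,(r/\ell)^\nu)(1-\ell^2)^nd\ell$, which tends to $0$.

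Let $r\uparrow1$, that is, $s\downarrow0$. If $\theta$ is not a pole, then $H(re^{i\theta})\to H(e^{i\theta})\ge0$. For $r\le1$, the term of a simple pole $p$ is $O(1+|\theta-p|^{2n})$, and that of a double pole is $O(1+|\theta-p|^{2n-1})$. These bounds are integrable under our hypotheses, so $\int H^-d\theta\to0$.

We next show that $\int|J|\,d\theta\to0$. The regular part of $\Phi$ and its polar terms of order one contribute $O(s^{2n+1}|\log s|)$. For a polar term of order two, integrate by parts in \eqref{J}, using
$$\Re(\theta-p+i\sigma)^{-2}=\partial_\sigma\frac\sigma{(\theta-p)^2+\sigma^2}.$$
The last fraction has integral at most $\pi$ in $\theta$, so the contribution is $O(s^{2n})$.

It remains to consider the sides. If $0$ is a pole, it is simple and $\chi(0)=\frac12$. In all cases, therefore, $K(r)$ is the sum of \eqref{J} at $\theta=0$ and of the terms of \eqref{H} with $p\ne0$. The first part is $O(s^{2n+1})$, since $\Re\Phi(i\sigma)$ is bounded near $0$. The second part is continuous near $(r,\theta)=(1,0)$. It equals $H$ at nearby points with $\theta>0$ and $r\cos\theta>1$, so its limit is nonnegative. The other side is treated in the same way, and \eqref{ends} follows.

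\smallskip\noindent\emph{The flux of the negative part.} We use the convexity argument behind Kato's inequality \cite{Kat}. For a function $v$ on $U$, set
$$\Theta_v(r)=\big[(1-r^2)D+(d-4)r^2\big]\int_0^\xi v\,d\theta-v(r)\tan a-v(re^{i\xi})\tan b.$$
Let $j(x)=\frac12(\sqrt{x^2+\eta^2}-x)$. The function $j(K)$ satisfies \eqref{bc}, so \eqref{pde} gives
$$D\Theta_{j(K)}=\int_0^\xi j''(K)\big[(1-r^2)(DK)^2+(\partial_\theta K)^2\big]d\theta+2(d-4)r^2\int_0^\xi\big(j(K)-Kj'(K)\big)d\theta.$$
Both terms are nonnegative. Letting $\eta\to0$ in the sense of distributions, we find that $\Theta_{K^-}$ is a.e. equal to a nondecreasing function. By the coarea formula, this function is not constant if $K$ has an interior zero with nonzero gradient.

Put $I(r)=\int_0^\xi K^-d\theta$. By \eqref{ends}, $\Theta_{K^-}=r(1-r^2)I'(r)+o(1)$ at both ends of $(0,1)$. A nonzero limit at either end would make $I$ unbounded, because $1/(r(1-r^2))$ is not integrable there. So both limits vanish, and $\Theta_{K^-}=0$.

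Suppose that $K$ takes both signs. Then some disc contained in $\{K>0\}$ touches the zero set at an interior point, and Hopf's lemma gives $\nabla K\ne0$ at that point. This has just been excluded. Finally, $K$ takes positive values near $r=1$ for small $\theta$. Hence $K\ge0$.
\end{proof}

\section{Odd dimensions}

In this section $\nu\ge1$, the odd case is allowed, and $a,b$ are not ordered. Fix $\theta\in(0,\xi)\setminus(\A\cup\B)$, take $c=\theta$ in \eqref{T}, and put
$$z=\phi-\theta,\qquad y=\max\A-\theta,\qquad x=\theta-\min\B,\qquad\gamma=\max(x,y).$$
Then $-x\le\xi-b-\theta\le a-\theta\le y$ and $0\le\gamma<\pi/2$. A \emph{sinusoid} is a real linear combination of $\cos z$ and $\sin z$.

\begin{Lem}\label{ladder}
Let $G=L(z)h(\sin^2z)$, where $L$ is a sinusoid and $h$ is entire and real on $\R$.

(a) If $h$ is a polynomial of degree less than $m$, then $T(G)=0$.

(b) Suppose that $L\ge0$ on $[-\gamma,\gamma]$, and that on $(-\infty,1]$ the function $h$ is bounded and $h^{(m)}\ge0$. Then $T(G)\ge0$.
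\end{Lem}

\begin{proof}
If $\nu=1$, then $T$ is half the evaluation at $\phi=a$, and the lemma is clear. Let $\nu>1$. The sinusoids are spanned by $\sin(a-\phi)$ and $\sin(\phi-\xi+b)$, so $T$ vanishes on them by Lemma \ref{sym}(a). We first treat $1<\nu<3$, and then pass from $\nu-2$ to $\nu$.

\smallskip\noindent\emph{The case $1<\nu<3$.} Here $m=1$, and only (b) remains. Since $L\ge0$ at $\phi=a$ and at $\phi=\xi-b$, it is a nonnegative combination of the two sinusoids above. By symmetry we may take $L=\sin(a-\phi)$.

We may also assume that $a,b,a-b\notin\xi\Z$, because $T(G)$ is continuous in $(a,b)$ along the line where $a+b$ is fixed. Indeed, when two poles of the same set merge, the sum of their residues is continuous. When a pole of $\A$ and a pole of $\B$ merge, they do so symmetrically about a zero of $\sin(\pi\phi/\xi)$, and each residue tends to half of the limiting one.

All the relevant poles are now simple. Let $q_1<q_2$ be the numbers $2\xi-a$ and $\xi-b$ in increasing order. Then $0<q_1+q_2<2\xi$ and $q_1>\xi-\pi/2$. By \eqref{N},
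$$M(\phi):=\sin(a-\phi)\Phi(\phi)=\sin\frac{\pi\phi}\xi\prod_{i=1,2}S(q_i+\phi)S(q_i-\phi).$$
The positive poles of $M$ in $\A$ have the form $p=-q_1-2j\xi$. At such a pole, the residue of $S(q_1+\phi)$ has sign $(-1)^j$, the product $\sin(\pi p/\xi)S(q_1-p)$ has sign $(-1)^{j+1}$, and $S(q_2\pm p)>0$. Hence
\begin{equation}\label{neg}
\Res_pM<0\qquad\text{at every pole }p>0\text{ of }M\text{ in }\A.
\end{equation}

Let $X(\theta,v)=T(L\,\mathbf 1_{\{\sin^2z>v\}})$. Since $T(L)=0$, we have $T(G)=\int_{-\infty}^1h'(v)X(\theta,v)\,dv$. So it suffices to show that $X\ge0$. For $s\ge0$,
$$X(\theta,-\sinh^2s)=-\frac1\pi\int_s^\infty\Re M(\theta+i\sigma)\,d\sigma.$$
This is a bounded harmonic function of $\theta+is$ in a half-strip. It vanishes on $\theta=0$, because $M$ is odd.

On the half-line $\xi+i\sigma$, $\sigma>0$, the function $\sin(\phi-\xi+b)\Phi$ is purely imaginary and nonzero, while $\sin(a-\phi)/\sin(\phi-\xi+b)$ is not real. So $\Re M$ does not vanish there. By \eqref{asy} it is equivalent to $-\frac12e^{-(\nu-1)\sigma}\sin(a+b-\xi)$, hence negative. Thus $X>0$ on $\theta=\xi$.

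On the base of the half-strip, $X(\theta,0)$ is a step function with a jump $-\Res_pM$ at each pole $p\in(0,\xi)$. It starts at $0$ and ends at a positive value. There are at most two such poles. If there are two, they are $|q_1|<q_2$, and the first jump is positive. This follows from \eqref{neg} if $q_1<0$, and from the formula for $M$ if $q_1>0$. So $X(\theta,0)\ge0$, and the maximum principle gives $X\ge0$ for $v\le0$.

For $v=\sin^2t$ with $0<t<\pi/2$,
$$X(\theta,v)=\sum_{p\in\A,\ p>\theta+t}\Res_pM-\sum_{p\in\B,\ p<\theta-t}\Res_pM.$$
By \eqref{neg}, this does not increase when $\theta+t$ is replaced by $|\theta-t|$. The result is $X(\theta-t,0)\ge0$ if $t<\theta$. It is $0$ if $t\ge\theta$, since $M$ is odd. This settles the case $1<\nu<3$.

\smallskip\noindent\emph{The recursion.} Let $\nu\ge3$, and define
$$(\tilde a,\tilde b)=\begin{cases}(a-2\xi,\ b)&\text{if }a-b>\xi,\\(b-\xi,\ a-\xi)&\text{if }|a-b|\le\xi,\\(a,\ b-2\xi)&\text{if }b-a>\xi.\end{cases}$$
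These angles lie in $(-\frac\pi2,\frac\pi2)$, and $\tilde\nu=\nu-2$. By \eqref{shift}, or by inspection of the nodes in the odd case,
$$\tilde\Phi=4\sin(z+x)\sin(z-y)\,\Phi.$$
We have $\tilde\A\subset\A$ and $\tilde\B\subset\B$, and outside the odd case $\tilde\chi=\chi$ at the poles of $\tilde\Phi$. In each of the three cases, $\max\tilde\A\le-\min\B$. This gives $\tilde y\le x$, and symmetrically $\tilde x\le y$. Hence
\begin{equation}\label{nest}
\tilde\gamma\le\min(x,y).
\end{equation}

Let $I$ be the sinusoid which agrees with $G$ at $z=y$ and $z=-x$. Since $T(I)=0$, we have $4T(G)=\tilde T(\tilde G)$, where $\tilde G=(G-I)/(\sin(z+x)\sin(z-y))$. We compute $\tilde G$ from the identities
$$L(z)=\frac{L(y)\sin(z+x)+L(-x)\sin(y-z)}{\sin(x+y)},\qquad\sin^2z-\sin^2y=\sin(z-y)\sin(z+y).$$
Writing $h_t(v)=(h(v)-h(\sin^2t))/(v-\sin^2t)$, we obtain
$$\tilde G=\frac{L(y)\sin(y+z)\,h_y(\sin^2z)+L(-x)\sin(x-z)\,h_x(\sin^2z)}{\sin(x+y)}.$$

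In case (a), $h_x$ and $h_y$ are polynomials of degree less than $m-1$. In case (b), they are bounded on $(-\infty,1]$, and their derivatives of order $m-1$ are nonnegative there. Moreover $L(y),L(-x)\ge0$, and by \eqref{nest} the sinusoids $\sin(y+z)$ and $\sin(x-z)$ are nonnegative on $[-\tilde\gamma,\tilde\gamma]$. Both claims follow by induction on $m$.
\end{proof}

\begin{Prop}\label{odd}
If $\nu\ge1$, then $\nu+2\le d^*\le2m+3$.
\end{Prop}

\begin{proof}
For $\lambda>0$ and $j\in\N$, apply Lemma \ref{ladder}(b) with $L=\cos z$ and
$$h(v)=(-\partial_\lambda)^j\big[\lambda^{-m}e^{-\lambda(1-v)}\big],\qquad h^{(m)}(v)=(1-v)^je^{-\lambda(1-v)}.$$
It shows that $\lambda^{-m}T(\cos z\;e^{-\lambda\cos^2z})$ is completely monotone. At $\lambda=r^2/2$, this function is a positive multiple of $r^{-2m-1}\rho(re^{i\theta})$. So $2m+3$ is admissible by Lemma \ref{cm}.

For the lower bound, Lemma \ref{ladder}(a) allows us to subtract from $\ell e^{-\ell^2/2}$ its Taylor polynomial of degree $2m-1$ without changing $\rho$. (For $m=0$ nothing is subtracted.) The residues then contribute $O(r^{2m+1})$ as $r\to0$. Outside the odd case there is also an integral, bounded by a constant times
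$$\int_0^\infty e^{-\nu s}\min\big((re^s)^{2m+1},(re^s)^{2m-1}\big)\,ds=O(r^\nu).$$
So $\rho(re^{i\theta})=O(r^\nu)$. If $d$ is admissible, then $r^{2-d}\rho$ is nonincreasing in $r$ and not identically zero. This forces $d\ge\nu+2$.
\end{proof}

For $\nu=1$, the density $\rho$ is proportional to $\ell_ae^{-\ell_a^2/2}$. In dimension 3, $W$ is then uniform on the segment $C\cap\{\ell_a=1\}$, and we recover the kernel of \cite{Du,Kag}.

\section{Small dimensions}

From now on, $a\ge b$. We begin with the case where neither reflection points away from the apex.

\begin{Prop}\label{two}
If $a\le0$, then $d^*=2$.
\end{Prop}

\begin{proof}
There are no active poles. The function $\Phi$ is holomorphic on $0\le\Re\phi\le\xi$ and positive on $(0,\xi)$. We show that $\Re\Phi(\theta+is)$ is nondecreasing in $s\ge0$.

By \eqref{third}, for $0\le x\le\varpi$ and $s>0$,
$$\partial_x\partial_s\log|S(x+is)|=2s\sum_{\omega\in\Omega}\Big[\frac{x+\omega}{|x+\omega+is|^4}+\frac{\varpi-x+\omega}{|\varpi-x+\omega+is|^4}\Big]>0.$$
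For $a=b=0$, the functional equations give $\Phi=1$. When $a$ and $b$ decrease from $0$, the real parts of the four arguments in \eqref{Phi} increase and stay in $[0,\varpi]$. So $|\Phi(\theta+is)|$ is nondecreasing in $s$.

Since $\sin(is-a)\Phi(is)$ is purely imaginary,
$$\Re\Phi(is)=|\Phi(is)|\,\frac{\cos a\,\sinh s}{(\sin^2a+\sinh^2s)^{1/2}},$$
where the sign is fixed by \eqref{asy}. Thus the harmonic function $\partial_s\Re\Phi$ is nonnegative on $\theta=0$, and likewise on $\theta=\xi$. It vanishes on $s=0$, and it is $O(e^{|\nu|s})$ with $|\nu|<\pi/\xi$. By the Phragm\'en--Lindel\"of principle, it is nonnegative in the half-strip.

Put $N(x)=\int_x^\infty e^{-t^2/2}dt$, which is a completely monotone function of $x^2$. An integration by parts in Proposition \ref{dens} gives
$$\rho(re^{i\theta})=\frac c\pi\,e^{-r^2/2}\Big[\Phi(\theta)N(0)+\int_0^\infty N(r\sinh s)\,\partial_s\Re\Phi(\theta+is)\,ds\Big].$$
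So dimension 2 is admissible, and $e^{r^2/2}\rho$ has a finite positive limit as $r\to\infty$.

Suppose that $r^{2-d}\rho=\int e^{-r^2y/2}\mu(dy)$ with $\mu\ge0$. By this asymptotic behaviour, $\mu$ does not charge $[0,1)$. Then $e^{r^2/2}r^{2-d}\rho$ is bounded at infinity, so $d\ge2$.
\end{proof}

Now let $a>0$, and exclude the odd case. Reflect the pole $p_0=a$ alternately in the two sides:
$$p_{2i}=a-2i\xi,\qquad p_{2i+1}=2(i+1)\xi-a,\qquad\gamma_j=a-j\xi.$$
We keep the indices $j$ with $\gamma_j>0$. If $b\le0$, these $p_j$ are all the active poles, and they are simple. Write $c_j$ for the coefficient of $p_j$. Lemma \ref{sym}(b) gives $c_0>0$. As long as the poles are simple, the oddness of \eqref{N} and its mirror image give
\begin{equation}\label{rec}
\frac{c_j}{c_{j-1}}=\frac{\sin(\gamma_j+b)}{\sin(\gamma_j-b)}\quad(j\text{ odd}),\qquad\frac{c_j}{c_{j-1}}=\frac{\sin(\gamma_j+a)}{\sin(\gamma_j-a)}<0\quad(j\text{ even}).
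\end{equation}

\begin{Prop}\label{four}
Let $a>0$, and exclude the odd case. In case (iii) of the theorem, $d^*=4$. Otherwise no dimension $d<5$ is admissible.
\end{Prop}

\begin{proof}
Consider the property (P): every active pole is simple and has a positive coefficient.

Let $3<d<5$, so that $-1<n<0$. For all but finitely many $\theta$, the numbers $\cos^2(p-\theta)$ attached to the active poles are distinct. At such a value of $y$, a negative coefficient makes $k_d$ in \eqref{lap} tend to $-\infty$, and a double pole prevents $k_d$ from being a measure. So if (P) fails, no $d<5$ is admissible.

We check that (P) is equivalent to (iii). If $a\le\xi$, the active poles are $a$ and, when $b>0$, also $\xi-b$. Then (P) holds, by Lemma \ref{sym}(b) and its mirror image.

Let $a>\xi$. We have $b\ne-\gamma_1$, because $\nu\ne1$. If $b=\gamma_1$, then $p_1$ is a double pole. If $|b|>\gamma_1$, then $c_1<0$. So (P) requires $|b|<\gamma_1$, and in that case $c_1>0$. It then requires $a\le2\xi$, since otherwise $c_2<0$. It also requires $b\le0$: otherwise $-\xi<\xi+b-a<0$, and the pole $\xi-b$ has a negative coefficient by the mirror image of Lemma \ref{sym}(b). Conversely, if $a\le2\xi$ and $-\gamma_1<b\le0$, the only active poles are $p_0$ and $p_1$, and (P) holds. This proves the equivalence.

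Assume (P). Then $H_d\ge0$, so $d^*\le4$ by Proposition \ref{crit}. The function $\Phi$ is negative at some $\theta\in(0,\xi)$: just to the left of $p_0$ if $a\le\xi$, and just to the right of $p_1$ otherwise. For this $\theta$, \eqref{J} is equivalent to a positive constant times $\Phi(\theta)s^{d-4}$ as $s\to0$, while $H_d$ stays bounded. So $K_d$ takes negative values when $3<d<4$.
\end{proof}

\begin{Prop}\label{five}
Let $\nu<1$ and $a>\xi$. Then $5+\tan^2a$ is admissible. Dimension 5 is admissible if and only if $\min(\xi,a-\xi)\le b+\pi/2$.
\end{Prop}

\begin{proof}
Here $0<\gamma_j<-b$ for $j\ge1$. By \eqref{rec}, $c_{2i}>0$ and $-c_{2i}<c_{2i+1}<0$. The poles active at $\theta$ form an initial segment of $(p_j)$, along which $|p_j-\theta|$ decreases. So for $r\ge1$,
$$\cos a\le\ell_{p_0}<\ell_{p_1}<\cdots.$$
The function $\ell(1-\ell^2)_+^n$ is nonincreasing for $\ell\ge(d-4)^{-1/2}$, and this threshold equals $\cos a$ when $d=5+\tan^2a$. Grouping the terms $2i$ and $2i+1$ gives $H_d\ge0$, and Proposition \ref{crit} applies.

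For $d=5$, the value $H_5(z)$ is zero or the scalar product of $z$ with a partial sum $V_j=\sum_{k\le j}c_ke^{ip_k}$. Put $\beta_j=a$ for even $j$ and $\beta_j=\xi-b$ for odd $j$. By \eqref{rec}, the terms of $\sum_{k\le j}c_k\sin(p_k-\beta_j)$ cancel in pairs. So $V_j=s_je^{i\beta_j}$ with $s_j$ real. Taking the component of $V_j-V_{j-1}$ orthogonal to $e^{ip_j}$, we get
$$s_j\sin(\beta_j-p_j)=s_{j-1}\sin(\beta_{j-1}-p_j).$$
Both angles lie in $(0,\pi)$, so every $s_j$ is positive.

The even partial sums therefore give positive values. The odd ones give values with the sign of $\cos(\xi-b-\theta)$. They occur, at some $r>1$, exactly on the rays $\max(0,2\xi-a)<\theta<\xi$. So $H_5\ge0$ for $r>1$ if and only if $\xi-b-\max(0,2\xi-a)\le\pi/2$, which is the stated condition. Proposition \ref{crit} concludes.
\end{proof}

\begin{proof}[Proof of the theorem]
Lemma \ref{cm} gives the form of the kernel and of the admissible set. Parts (i), (ii) and (iii) follow from Propositions \ref{two}, \ref{odd} and \ref{four}. The final bounds, and with them the finiteness of $d^*$, follow from these and Proposition \ref{five}.

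In case (iv), $d^*\ge5$ by Proposition \ref{four}, and Proposition \ref{crit} gives the formula. The condition for $d^*=5$ follows from Proposition \ref{odd} if $\nu>1$, and from Proposition \ref{five} if $\nu<1$.
\end{proof}

\begin{Rem}\label{nonint}
The critical dimension takes non-integer values, even for symmetric reflection. Fix $\xi<\pi/3$ and $d>5$, and let $a=b$ decrease to $3\xi/2$. Put $t=\theta-\xi/2$ and $F(x)=(1-r^2\cos^2x)_+^n$. The active poles are $p_0$, $p_1$ and their mirror images, and $c_1/c_0\to-2\cos\xi$ by \eqref{rec}. So, locally uniformly on $r\ge1$,
$$H_d/c_0\longrightarrow r\sum_\pm\cos(\xi\pm t)\big(F(\xi\pm t)-F(t)\big).$$
This limit is positive for $r<1/\cos\xi$, while the negative terms of $H_d$ vanish for $r\ge1/\cos(a-\xi)$. So $d$ is eventually admissible. Hence $d^*\to5$, although $d^*\ge\nu+2>5$.
\end{Rem}

\begin{Rem}
Proposition 3 of \cite{Du} states that an RBM in a vase $\{|\Im z|\le h(\Re z)\}$ is intertwined, by the uniform kernel, with the generator $\frac12\partial_x^2+\frac{h'}h\partial_x$. For $h$ of class $C^2$, this can hold only if $h$ is affine, whatever the reflection. Indeed, let $f$ be smooth with compact support inside the vase, and let $F(x)=\int f(x+iy)\,dy$. Then
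$$\Lambda\Delta f=\frac{F''}{2h},\qquad\Big(\partial_x^2+\frac{2h'}h\partial_x\Big)\Lambda f=\frac{F''}{2h}-\frac{h''F}{2h^2}.$$
The wedge results of \cite{Du} are not affected.
\end{Rem}

\end{document}
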